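\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Positivity of lower order Q-curvatures]{Positivity of lower order Q-curvatures: all orders, and the sharp dimension for order six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a conformal metric on $\mr^n$, $n\geq 2m$, with $Q^{(2m)}_g\geq 0$, $Q^{(2m)}_g\not\equiv0$ and non-negative scalar curvature near infinity. For $k<m$ we prove that $Q^{(2k)}_g>0$ if $n=2m$, or if $\frac{n-2k}{n-2m}$ is an integer or is at least $k-1$. We also determine exactly the dimensions in which $Q^{(6)}_g$ must be positive. Together with new counterexamples, this decides a conjecture of Li and Xu for all but finitely many pairs $(n,m)$: for $m\geq70$ it holds if and only if $n\leq 2m+2$.
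\end{abstract}
\maketitle

\section{Introduction}

Let $g=e^{2w}|dx|^2$ be a smooth conformal metric on $\mr^n$. Its Q-curvature of order $2k<n$ and, for even $n$, its Q-curvature of order $n$ are given by
$$(-\Delta)^ke^{\frac{n-2k}{2}w}=Q^{(2k)}_ge^{\frac{n+2k}{2}w},\qquad (-\Delta)^{\frac n2}w=Q^{(n)}_ge^{nw}.$$
Thus $Q^{(2)}_g=\frac{n-2}{4(n-1)}R_g$, where $R_g$ is the scalar curvature.

Fix integers $1\leq k<m\leq \frac n2$. We call $g$ {\it admissible} if $Q^{(2m)}_g\geq0$, $Q^{(2m)}_g\not\equiv0$, and $R_g\geq0$ outside a compact set. When $n>2m$, we put
$$p=\frac{n-2k}{n-2m}>1.$$
Our first result concerns Q-curvatures of every order.

\begin{theorem}\label{thm:all}
Let $g$ be admissible. Suppose that
\begin{enumerate}
\item $n=2m$, or
\item $n>2m$ and $p$ is an integer, or
\item $n>2m$ and $p\geq k-1$.
\end{enumerate}
Then $R_g>0$ and $Q^{(2k)}_g\geq cR_g^k$ on $\mr^n$, where $c=c(n,m,k)>0$.
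\end{theorem}

For $k=3$ we find the exact range. Following Liu, Sun and Zhang \cite{LSZ}, let $\widetilde N_m$ be the largest real root of
\begin{align*}
H_m(n)={}&-7n^4+(82m-174)n^3-(164m^2-660m+252)n^2\\
&+(296m^3-1512m^2-840m+2856)n\\
&-80m^4+1776m^3-272m^2-6864m+5440.
\end{align*}
The integer parts of $\widetilde N_4,\widetilde N_5,\widetilde N_6$ are $19,28,38$, and $\widetilde N_m/m\to9.742\ldots$

\begin{theorem}\label{thm:six}
Let $m\geq4$. Every admissible metric has $Q^{(6)}_g>0$ if and only if $n\leq\widetilde N_m$.
\end{theorem}

The ``only if'' part is due to \cite{LSZ}. What is new is that their examples are optimal.

By a {\it counterexample} for $(n,m,k)$ we mean a smooth conformal metric such that $Q^{(2m)}_g$ lies between two positive constants and $Q^{(2k)}_g$ is negative somewhere.

\begin{theorem}\label{thm:neg}
There is an absolute constant $\varepsilon_0>0$ such that, for $n\geq2m+3$, a counterexample exists in each of the following cases:
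\begin{enumerate}
\item $k\geq3$ and $p\leq\frac{21}{20}$;
\item $k=m-1$ and $m\geq70$;
\item $p\leq\varepsilon_0k$ and $\operatorname{dist}(p,\mathbb Z)\geq e^{-\varepsilon_0k}$.
\end{enumerate}
\end{theorem}

Li and Xu \cite{LX} studied metrics with $n>2m$ for which $Q_g^{(2m)}$ is positive and has a slow decay barrier, meaning that $Q^{(2m)}_g\geq c|x|^s$ near infinity with $c>0$ and $-2m<s\leq0$. They proved that $R_g>0$ and $Q^{(4)}_g>0$. In particular these metrics, which include all counterexamples, are admissible. Their Conjecture 1 asserts that such metrics have $Q^{(2k)}_g>0$ for all $k<m$. Since $p$ is an integer whenever $n-2m\in\{1,2\}$, the three theorems have the following consequence.

\begin{corollary}
The conjecture of Li and Xu holds for $n=2m+1$ and $n=2m+2$, for every $m$. If $m\geq70$, it fails in every dimension $n\geq 2m+3$. If $m=4$, it holds if and only if $n\leq19$.
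\end{corollary}

\begin{remark}
The pairs for which these theorems do not decide the conjecture form the finite set $5\leq m\leq69$, $2m+3\leq n\leq\widetilde N_m$. For $k\geq4$ we do not obtain the exact range of positivity. However, Theorem \ref{thm:neg}(3), applied with $n=2m+4$ and $m-k$ odd, shows that the bound $k-1$ in Theorem \ref{thm:all} is optimal up to a constant factor.
\end{remark}

We now describe earlier work. For Lane--Emden and Hardy--H\'enon equations, positivity of the intermediate Laplacians of a solution was proved in \cite{WX} and \cite{NY}. The passage from fourth order Q-curvature to scalar curvature is due to Gursky and Malchiodi \cite{GM} on closed manifolds, and to Fazly, Wei and Xu \cite{FWX} for a class of equations on $\mr^n$. After \cite{LX}, Li, Wei and Xu \cite{LWX} treated $n=2m$ and $k\leq2$, and conjectured non-negativity for all $k$. Theorem \ref{thm:all}(1) proves their conjecture.

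V\'etois and Zeitler \cite{VZ} proved $Q^{(6)}_g>0$ for $2m\leq n\leq4m-6$. They also disproved the conjecture of \cite{LX}, using metrics with two peaks, for $n$ beyond about $10.55m$; see also \cite{KFOKA} for $n=30$. Liu, Sun and Zhang \cite{LSZ} extended positivity to about $4.43m$, found counterexamples with eleven peaks for $n>\widetilde N_m$, and left the dimensions in between open. In their range they proved $Q_g^{(6)}\geq cR_g^3$, following a fourth order estimate in \cite{Liu}, and they asked for analogues with $k\geq4$. Theorem \ref{thm:all} supplies these. Its condition $p\geq k-1$ gives the range of \cite{LX} when $k=2$ and that of \cite{VZ} when $k=3$. We know of no earlier result on the sign of $Q_g^{(2k)}$ in this setting for $k\geq4$.

Our starting point is the integral representation used in all of these papers. It expresses $Q^{(2k)}_g$ at a point through the moments of a random vector. When $p$ is an integer, Feynman's parameter formula writes $e^{\frac{n-2k}2w}$ as an average of standard bubbles, and positivity follows. The case $n=2m$ is the limit $p\to\infty$. For other $p$ we center the random vector and use convexity. The resulting condition resembles that of FitzGerald and Horn \cite{FH} for Hadamard powers. For $k=3$ we reduce the problem to an inequality for the eigenvalues of the covariance matrix, in which regular simplices are extremal. The counterexamples come from the Fourier transform on the cylinder.

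Section \ref{section2} contains the integral representation and the reduction to moments. Section \ref{section3} collects the identities and inequalities that we need, and the theorems are proved in Section \ref{section4}.

\section{Integral representation}\label{section2}

We write $(x)_j=x(x+1)\cdots(x+j-1)$, $x_+=\max\{x,0\}$, and
$$a=\frac n2-m,\qquad b=\frac n2-k,\qquad d=b-a=m-k.$$
Thus $p=b/a$. The first part of the next lemma is a variant of \cite[Theorem 2.6]{LX}; see also \cite{CDM}.

\begin{lemma}\label{lem:rep}
Let $g$ be admissible. There is a non-zero measure $\mu$ with smooth non-negative density such that the following holds. If $n>2m$, then
$$u(x):=e^{aw(x)}=c+\int_{\mr^n}|x-y|^{-2a}\ud\mu(y)$$
with a constant $c\geq0$. If $n=2m$, then $\mu(\mr^n)\leq1$ and
$$w(x)=w(0)+\int_{\mr^n}\log\frac{|y|^2}{|x-y|^2}\ud\mu(y).$$
\end{lemma}

\begin{proof}
For $n=2m$, both assertions are proved in \cite[Section 3]{LWX}, with $\ud\mu=Q_g^{(n)}e^{nw}\ud y/((n-1)!\,|\mathbb S^n|)$. Completeness is not assumed there for these two statements.

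Let $n>2m$. The function $h=e^{\frac{n-2}2w}$ is superharmonic near infinity. So, for its spherical mean $\bar h$, the function $r^{n-1}\bar h'(r)$ is eventually non-increasing, and $\bar h$ is bounded. As $u\leq1+h$, we get $\int_{B_R}u\leq CR^n$.

Let $\mathcal G$ be the fundamental solution of $(-\Delta)^m$, a positive multiple of $|x|^{-2a}$, and let $f=(-\Delta)^mu\geq0$. Take a smooth radially non-increasing $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. Then $(-\Delta)^m(\mathcal G\chi(\cdot/R))=\delta_0+R^{-n}\Psi(\cdot/R)$ with $\Psi\in C_c^\infty(B_2)$. For $R\geq|x|+1$ this gives
$$\Big|u(x)-\int\mathcal G(x-y)\chi\Big(\frac{x-y}R\Big)f(y)\ud y\Big|\leq CR^{-n}\int_{B_{3R}}u\leq C.$$
By monotone convergence, $\mathcal G*f$ is finite and $u-\mathcal G*f$ is bounded. Being polyharmonic, this difference is a constant $c$. The mean of $\mathcal G(\cdot-y)$ over $B_R$ is at most $\mathcal G(y)$ by superharmonicity, and it tends to $0$ as $R\to\infty$. Hence the mean of $\mathcal G*f$ tends to $0$, and $u>0$ gives $c\geq0$.
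\end{proof}

Since $\mu$ has locally bounded density, these formulas may be differentiated $2m-1$ times under the integral sign.

For $\xi\in\mr^n$ let
$$f_\xi(x)=1-2x\cdot\xi+|x|^2|\xi|^2.$$
Now let $\xi$ be a random vector with $\E|\xi|^{2k}<\infty$. Define
\begin{equation}\label{T}
T_k(\xi)=4^{-k}(-\Delta)^k\big[(\E f_\xi^{-a})^{b/a}\big](0),\qquad \sigma=\E|\xi-\E\xi|^2.
\end{equation}
Only Taylor polynomials of order $2k$ at $0$ matter here, and $\E$ is applied to their coefficients.

We sometimes keep $n,k,b$ fixed and regard $a$ as a real variable. Write $\E f_\xi^{-a}=1+ah$. Then $h(0)=0$, the Taylor coefficients of $h$ are polynomials in $a$, and
$$(1+ah)^{b/a}=\sum_{j\geq0} b(b-a)\cdots(b-(j-1)a)\frac{h^j}{j!}.$$
Therefore {\it $T_k(\xi)$ is a polynomial in $a$}. Its value at $a=0$ is obtained by putting $\exp(-b\,\E\log f_\xi)$ inside the square brackets in \eqref{T}.

Our assertions are invariant under translations and under multiplying $g$ by a constant. So it is enough to work at the origin, with $w(0)=0$.

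\begin{lemma}\label{lem:moment}
Let $g$ be admissible and $w(0)=0$. There is a random vector $\xi$ with $\E|\xi|^{2m-2}<\infty$, whose law has a non-zero absolutely continuous part, such that $Q_g^{(2k)}(0)=4^kT_k(\xi)$ for all $k<m$.
\end{lemma}

\begin{proof}
Push $|y|^{-2a}\ud\mu(y)$ forward by $y\mapsto y/|y|^2$. By Lemma \ref{lem:rep} the total mass is at most $1$. Put the remaining mass at $0$, and let $\xi$ have this law. Its moments of order less than $2m$ are finite. Since $|x-y|^2=|y|^2f_{y/|y|^2}(x)$, we have $e^{aw}=\E f_\xi^{-a}$ if $a>0$, and $w=-\E\log f_\xi$ if $a=0$.
\end{proof}

We shall use the classical equation of the standard bubble in the following form. If $\psi(x)=1-2x\cdot z+s|x|^2$ with $s\geq|z|^2$, then, wherever $\psi>0$,
\begin{equation}\label{bubble}
(-\Delta)^k\psi^{-b}=4^k(b)_{2k}(s-|z|^2)^k\psi^{-b-2k}.
\end{equation}
As in \cite{VZ,LSZ}, point masses can be smoothed into counterexamples.

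\begin{lemma}\label{lem:smooth}
Let $n>2m$. If $\xi$ takes finitely many values and $T_k(\xi)<0$, then a counterexample for $(n,m,k)$ exists.
\end{lemma}

\begin{proof}
For $\tau>0$ let $u=\E(f_\xi+\tau|x|^2)^{-a}$ and $g=u^{2/a}|dx|^2$. By \eqref{bubble} with $(m,a)$ in place of $(k,b)$, the function $Q_g^{(2m)}$ is positive and has a positive limit at infinity. Moreover $Q^{(2k)}_g(0)\to4^kT_k(\xi)$ as $\tau\to0$.
\end{proof}

\section{Preparations}\label{section3}

A gamma variable $G$ of shape $\alpha\geq0$ satisfies $\E e^{-xG}=(1+x)^{-\alpha}$ for $x>-1$, and $\E G^j=(\alpha)_j$. Our basic identity combines \eqref{bubble} with Feynman's formula, that is, with a Dirichlet average in the sense of \cite{Ca}.

\begin{lemma}\label{lem:product}
Let $a_i\geq0$ be finitely many numbers with sum $b$, let $\xi_i\in\mr^n$, and let $G_i$ be independent gamma variables of shapes $a_i$. Then
$$4^{-k}(-\Delta)^k\Big[\prod_if_{\xi_i}^{-a_i}\Big](0)=\E\Big(\sum_{i<j}G_iG_j|\xi_i-\xi_j|^2\Big)^k.$$
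\end{lemma}

\begin{proof}
The sum $S=\sum G_i$ has shape $b$ and is independent of the ratios $\theta_i=G_i/S$. Hence, near $x=0$,
$$\prod_if_{\xi_i}^{-a_i}=\E\exp\Big(-S\Big(\sum_i\theta_if_{\xi_i}-1\Big)\Big)=\E\Big(\sum_i\theta_if_{\xi_i}\Big)^{-b}.$$
Apply \eqref{bubble} with $z=\sum\theta_i\xi_i$ and $s=\sum\theta_i|\xi_i|^2$. It remains to note that $s-|z|^2=\sum_{i<j}\theta_i\theta_j|\xi_i-\xi_j|^2$ and $(b)_{2k}=\E S^{2k}$.
\end{proof}

From now on $\xi_1,\xi_2,\ldots$ are copies of $\xi$ and $G_1,G_2,\ldots$ are gamma variables of shape $a$, all independent. If $p=b/a$ is an integer, Lemma \ref{lem:product} gives
\begin{equation}\label{integer}
T_k(\xi)=\E\Big(\sum_{1\leq i<j\leq p}G_iG_j|\xi_i-\xi_j|^2\Big)^k.
\end{equation}
A polynomial in $a$ is determined by its values at $b,b/2,b/3,\ldots$. So, for every $a$, $T_k(\xi)$ is unchanged when a constant vector is added to $\xi$. {\it We henceforth assume $\E\xi=0$.} In the same way, $T_1=b(b-a)\sigma$ when $k=1$. In the setting of Lemma \ref{lem:moment} this says that
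\begin{equation}\label{scalar}
R_g(0)=8(n-1)(m-1)\sigma>0.
\end{equation}

Let $a>0$ and $\Sigma=\E\,\xi\otimes\xi$. The function $U=\E f_\xi^{-a}-1$ satisfies
\begin{equation}\label{U}
U(x)=-a\big(\sigma|x|^2-2(a+1)\,x\cdot\Sigma x\big)+O(|x|^3).
\end{equation}
Consequently
\begin{equation}\label{expand}
T_k(\xi)=\sum_{j=1}^k\binom pjD_j,\qquad D_j:=4^{-k}(-\Delta)^k[U^j](0).
\end{equation}
The next two lemmas give the signs of these terms.

\begin{lemma}\label{lem:Dj}
We have $D_1=(a)_k(d)_k\E|\xi|^{2k}$, and $D_j\geq0$ whenever $j\leq p$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:product} to $j$ points of weight $a$ and to the point $0$ with weight $b-ja\geq0$. Let $G_0$ be the gamma variable of the latter point. Since $f_0=1$, we obtain
$$D_j=\E\sum_{\epsilon\in\{0,1\}^j}(-1)^{j-\sum\epsilon_i}\mathcal Q(\epsilon_1\xi_1,\ldots,\epsilon_j\xi_j)^k,$$
where $\mathcal Q(x_1,\ldots,x_j)=\sum_{0\leq i<l\leq j}G_iG_l|x_i-x_l|^2$ and $x_0=0$. This gives the value of $D_1$.

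Fix the $G_i$. Since $\mathcal Q$ is a non-negative quadratic form, there is a centered Gaussian vector $(\gamma_1,\ldots,\gamma_j)\in\mr^{nj}$, independent of the $\xi_i$, such that
$$(2k-1)!!\,\mathcal Q(x_1,\ldots,x_j)^k=\E\Big(\sum_i\gamma_i\cdot x_i\Big)^{2k}.$$
Fix the $\gamma_i$ as well. For a polynomial $\phi$ of one variable and degree at most $2k$, set $\mathcal L_i\phi(r)=\E\phi(r+\gamma_i\cdot\xi_i)-\phi(r)$. We must show that $\mathcal L_1\cdots\mathcal L_j\phi(0)\geq0$ for $\phi(r)=r^{2k}$.

Consider the cone of polynomials all of whose derivatives of even order, including order zero, are non-negative on $\mr$. These derivatives are convex, and $\gamma_i\cdot\xi_i$ has mean zero. By Jensen's inequality each $\mathcal L_i$ preserves the cone. Since the cone contains $r^{2k}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Dk}
If $k\neq3$ and $p\geq k-1$, then $D_k\geq0$.
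\end{lemma}

\begin{proof}
We may assume $k\geq2$ and $\sigma=1$. On homogeneous polynomials of degree $2k$, the operator $\Delta^k$ is a positive multiple of the spherical mean. By \eqref{U}, $D_k$ is therefore a positive multiple of $\E(1-2(a+1)\theta\cdot\Sigma\theta)^k$, with $\theta$ uniform on $\mathbb S^{n-1}$. This settles even $k$.

Let $k\geq5$ be odd. Since $n=2(pa+k)\geq2(k-1)(a+1)$, it suffices to show that $\E(k-1-X)^k\geq0$ for $X=n\,\theta\cdot\Sigma\theta$. As $\E X=1$, Jensen's inequality gives $\E(k-1-X)_+^k\geq(k-2)^k$.

In an eigenbasis of $\Sigma$, $X$ is a convex combination of the variables $n\theta_i^2$. Also $n\theta_1^2=\E[\gamma_1^2\mid\theta]$ if $\gamma$ is a standard Gaussian vector and $\theta=\gamma/|\gamma|$. Two more uses of Jensen's inequality give
\begin{align*}
\E(X-k+1)_+^k&\leq\E(\gamma_1^2-k+1)_+^k=\int_0^\infty\frac{x^ke^{-(x+k-1)/2}}{\sqrt{2\pi(x+k-1)}}\ud x\\
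&\leq e^{-\frac{k-1}2}(2k-1)!!.
\end{align*}
For $k=5$ the last number is less than $128$, while $(k-2)^k=243$. From $k$ to $k+1$ it is multiplied by $(2k+1)e^{-1/2}$, while $(k-2)^k$ is multiplied by more than $e(k-1)$. So it stays below $(k-2)^k$.
\end{proof}

The next four lemmas concern $k=3$ and $n>2m$. Since $T_3$ is homogeneous of degree $6$ in $\xi$, we take $\sigma=1$. Put
$$\beta=a+1\in\tfrac12\mathbb Z,\qquad t=d+1=m-2\geq2.$$
Let $\lambda_1\geq\cdots\geq\lambda_n$ be the eigenvalues of $\Sigma$, so that $\sum\lambda_i=1$, and set
\begin{gather*}
s_j=\sum_i\lambda_i^j,\qquad V=s_3-s_2^2=\sum_i\lambda_i(\lambda_i-s_2)^2,\\
M_j=\E|\xi|^j,\quad v=\E|\xi|^2\xi,\quad K=\E|\xi|^2(\xi\cdot\Sigma\xi),\quad\Theta=\E(\xi_1\cdot\xi_2)^3.
\end{gather*}
The following identity is a centered form of \cite[Proposition 2.1]{VZ}.

\begin{lemma}\label{lem:T3}
The number $\mathcal T=T_3(\xi)/(bd)$ is given by
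$$\mathcal T=A_1M_6+A_2K-A_3\Theta-A_4|v|^2+A_5M_4+A_6+A_7s_2+A_8s_3,$$
where
\begin{align*}
A_1&=\beta(\beta+1)t(t+1),& A_2&=12\beta^2(\beta+1)(t+1),\\
A_3&=4\beta^2(\beta+1)^2,& A_4&=6\beta^2(t^2+3t+1-\beta),\\
A_5&=3\beta(t+1)(t^2+3t-2\beta),& A_6&=(t-\beta)\big((t+1)_3-\beta(3t+7)\big),\\
A_7&=6\beta^2(t-\beta)(t+3),& A_8&=8\beta^3(\beta-t).
\end{align*}
\end{lemma}

\begin{proof}
For fixed $b$, and after multiplication by $bd$, this is a polynomial identity in $a$. So we may suppose that $p$ is an integer. Let $S=\sum G_i$, $X=\sum G_i|\xi_i|^2$ and $Z=\sum G_i\xi_i$, with sums over $i\leq p$. By \eqref{integer}, $T_3=\E(SX-|Z|^2)^3$. Since $S$ is independent of $(X/S,Z/S)$,
$$T_3=(b+3)_3\E X^3-3(b+4)_2\E X^2|Z|^2+3(b+5)\E X|Z|^4-\E|Z|^6.$$
Write $[r_1,\ldots,r_l]=p(p-1)\cdots(p-l+1)\prod_i(a)_{r_i}$. Grouping equal indices and using $\E\xi=0$, we find
\begin{align*}
\E X^3&=[3]M_6+3[2,1]M_4+[1,1,1],\\
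\E X^2|Z|^2&=[4]M_6+(2[3,1]+[2,2])M_4+2[2,2]|v|^2+[2,1,1],\\
\E X|Z|^4&=[5]M_6+([4,1]+2[3,2])M_4+4[3,2](K+|v|^2)\\
&\quad+[2,2,1](1+2s_2),\\
\E|Z|^6&=[6]M_6+[4,2](3M_4+12K)+[3,3](6|v|^2+4\Theta)\\
&\quad+[2,2,2](1+6s_2+8s_3).
\end{align*}
Now collect terms, using $pa=b=\beta+t-2$, $(p-1)a=d$ and $(p-2)a=t-\beta$.
\end{proof}

We need the combinations
\begin{align*}
J&=A_3-A_2=4\beta^2(\beta+1)(\beta-3t-2),\\
L&=2A_1+A_5=\beta(t+1)\big(2\beta(t-3)+t(3t+11)\big),\\
c_0&=A_1+A_5+A_6=d^2\beta^2+2(d^3+5d^2+3d-4)\beta+(d+1)_4,\\
c_1&=A_7-J=\beta^2\big(-4\beta^2+(6d-8)\beta+6d^2+42d+44\big),\\
c_2&=A_3+A_8=\beta^2(12\beta^2-8d\beta+4),
\end{align*}
and the polynomial $q(x)=c_0+c_1x+c_2x^2$. Note that
\begin{equation}\label{3L}
3L-A_4=3\beta\big(2\beta^2-2(5t+4)\beta+t(t+1)(3t+11)\big)>0,
\end{equation}
because the quadratic in $\beta$ has discriminant $-4(6t^3+3t^2-18t-16)<0$.

\begin{lemma}\label{lem:lower}
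Suppose that $\beta+1\leq3.9t$ and that the law of $\xi$ has a non-zero absolutely continuous part. Then $A_4>0$ and
\begin{equation}\label{lower1}
\mathcal T>q(s_2)+c_2V-\frac{J^2V+(A_4\lambda_1-L+Js_2)_+^2}{4A_1}.
\end{equation}
If $J\leq0$, then also
\begin{equation}\label{lower2}
\mathcal T>c_0+A_7s_2+(A_2+A_8)s_3-\frac{(A_4\lambda_1-L)_+^2}{4A_1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $A_4>0$ since $t^2-0.9t+2>0$. All $\lambda_i$ are positive. Write the coordinates of $\xi$ in an eigenbasis as $\sqrt{\lambda_i}\phi_i$, so that $1,\phi_1,\ldots,\phi_n$ are orthonormal. Put $c_{ijl}=\E\phi_i\phi_j\phi_l$. As in Pearson's inequality between skewness and kurtosis, Bessel's inequality gives
$$\E\phi_i^2\phi_j^2>\delta_{ij}+\sum_lc_{ijl}^2.$$
It is strict because $\phi_i\phi_j$ is not almost surely an affine function of $\xi$. Multiply by $\lambda_i\lambda_j^2$ and sum. Since $c_{ijl}$ is symmetric and $\lambda_i\lambda_j^2+\lambda_j\lambda_l^2+\lambda_l\lambda_i^2\geq3\lambda_i\lambda_j\lambda_l$, we get
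\begin{equation}\label{K}
K>s_3+\sum_{i,j,l}\lambda_i\lambda_j\lambda_lc_{ijl}^2=s_3+\Theta.
\end{equation}

Let $\eta=|\xi|^2-1$. Then $v=\E\eta\xi$, so Bessel's inequality gives $|v|^2\leq\lambda_1\E\eta^2$. Moreover
$$M_4=1+\E\eta^2,\quad M_6=1+2\E\eta^2+\E\eta^2|\xi|^2,\quad K=s_2+\E\eta(\xi\cdot\Sigma\xi).$$
Eliminating $\Theta$ from Lemma \ref{lem:T3} by \eqref{K}, we obtain
\begin{equation}\label{middle}
\mathcal T>q(s_2)+c_2V+A_1\E\eta^2|\xi|^2-(A_4\lambda_1-L)\E\eta^2-J\,\E\eta(\xi\cdot\Sigma\xi).
\end{equation}
For any symmetric matrix $B$, completing the square gives
\begin{equation}\label{square}
A_1\E\eta^2|\xi|^2-\E\eta(\xi\cdot B\xi)\geq-\frac{\E|B\xi|^2}{4A_1}.
\end{equation}
Let $y=(A_4\lambda_1-L+Js_2)_+$ and $B=yI+J(\Sigma-s_2I)$. Since $\E\eta^2=\E\eta|\xi|^2$, the sum of the last two terms of \eqref{middle} is at least $-\E\eta(\xi\cdot B\xi)$. Also $\E|B\xi|^2=y^2+J^2V$. This proves \eqref{lower1}.

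For \eqref{lower2}, note that \eqref{K} and $\Theta\geq0$ give $\E\eta(\xi\cdot\Sigma\xi)\geq s_3-s_2$. Insert this in \eqref{middle} and use \eqref{square} with $B=(A_4\lambda_1-L)_+I$.
\end{proof}

In the range of Theorem \ref{thm:six} the polynomial $q$ can take negative values. The next lemma allows us to use only its values at reciprocals of integers.

\begin{lemma}\label{lem:integral}
If $N$ is the integer part of $1/s_2$, then
$$\Big(\frac1N-s_2\Big)\Big(s_2-\frac1{N+1}\Big)\leq\frac{2V}N.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the $1$-periodic function equal to $x(1-x)$ on $[0,1]$. It is subadditive: for $x,y\in[0,1]$, the number $\varphi(x)+\varphi(y)-\varphi(x+y)$ equals $2xy$ or $2(1-x)(1-y)$. We also have
$$\varphi(2x-x^2)\leq2x(x-1)^2\qquad(x\geq0).$$
Indeed, the left side equals $x(2-x)(x-1)^2$ for $x\leq2$, and it never exceeds $\frac14$. The numbers $x_i=\lambda_i/s_2$ satisfy $\sum(2x_i-x_i^2)=1/s_2$. Hence
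$$\varphi(1/s_2)\leq2\sum_i x_i(x_i-1)^2=2V/s_2^3.$$
The product in the lemma equals $s_2^2\varphi(1/s_2)/(N(N+1))$, and $(N+1)s_2>1$.
\end{proof}

\begin{lemma}\label{lem:q}
We have $n\leq\widetilde N_m$ if and only if $q(\frac1{10})\geq0$, and in that case $\beta+1<3.9t$. If moreover $\beta\geq d$, then $q'(\frac19)\geq0$ and $q(\frac1N)\geq0$ for all integers $N\geq9$.
\end{lemma}

\begin{proof}
Let $\Phi_N=N^2q(\frac1N)$. For $N\geq9$ this is a quartic in $\beta$ with negative leading coefficient, in which $\beta^2,\beta,1$ have positive coefficients. So $\Phi_N/\beta^3$ is strictly decreasing for $\beta>0$ and has exactly one zero there. Substituting $\beta=\frac n2-m+1$ and $d=m-3$ gives $4\Phi_{10}=H_m(n)$. This proves the first claim.

We now evaluate at $\beta_-=3.85d+2.7$ and at $\beta_+=3.9d+2.9=3.9t-1$. Expanding, and rounding each coefficient in the safe direction, we find at $\beta=\beta_+$ that
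\begin{align*}
\Phi_{10}&\leq-79d^4-1643d^3-620d^2-61d-117<0,\\
110c_0-c_2&\geq339d^4+1317d^3+2055d^2-479d-795>0,\\
(9c_1+2c_2)/\beta^2&\geq19d^2-65d+94>0.
\end{align*}
By the first line, $\Phi_{10}\geq0$ forces $\beta<\beta_+$. The polynomial $(9c_1+2c_2)/\beta^2$ is concave in $\beta$ and positive at $0$, so the third line gives $q'(\frac19)>0$.

For $\beta\geq d$ the ratio $c_2/c_0$ increases with $\beta$, since $c_2/\beta^2$ increases, $c_0/\beta^2$ decreases, and both are positive. Thus $c_2<110c_0$ by the second line. Since
\begin{equation}\label{step}
\frac{\Phi_{N+1}}{N+1}-\frac{\Phi_N}N=c_0-\frac{c_2}{N(N+1)},
\end{equation}
we get $\Phi_N\geq0$ for all $N\geq10$.

It remains to treat $\Phi_9$. At $\beta=\beta_-$ we have
\begin{align*}
\Phi_9&\geq d\,(57.8d^3-602.2d^2+1333d+1507),\\
c_2-90c_0&\geq d^2(62d^2-287d-1150).
\end{align*}
The cubic in the first line exceeds $300$ for $d=4,5,6,7$. For the other integers $d\geq1$ it is positive because $57.8d^2-602.2d+1333>0$. Hence $\Phi_9>0$ if $\beta\leq\beta_-$.

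If $\beta>\beta_-$ and $d\geq8$, the second line gives $c_2>90c_0$, and then $\Phi_9\geq0$ by \eqref{step}. For $d=1,\ldots,7$, the least element of $\frac12\mathbb Z$ above $\beta_-$ is, respectively,
$$7,\quad10.5,\quad14.5,\quad18.5,\quad22,\quad26,\quad30.$$
The values of $\Phi_{10}$ at these points are $-7656$, $-1437.75$, $-37720.25$, $-135834.75$, $-24432$, $-184272$ and $-488400$. So $\beta>\beta_-$ does not occur when $d\leq7$ and $\Phi_{10}\geq0$.
\end{proof}

Finally we return to general $k$ and compute the radial example $u=1+|x|^{-2a}$. For $p\notin\mathbb Z$ define
$$\omega(y)=\frac{|\Gamma(-\frac p2+iy)|^2}{|\Gamma(-p)|},\qquad\Pi(y)=\prod_{j=0}^{k-1}\Big(1+\frac{y^2}{(\frac p2+\frac ja)^2}\Big).$$

\begin{lemma}\label{lem:fourier}
Let $n>2m$ and $p\notin\mathbb Z$. If there is no counterexample for $(n,m,k)$, then for all $\ell\in\mr$,
$$F(\ell):=\frac{\operatorname{sgn}\Gamma(-p)}{2\pi}\int_\mr\omega(y)\Pi(y)\cos(y\ell)\ud y+R(\ell)\geq0.$$
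Here $R$ is a function with $0\leq R(\ell)\leq2^{p+2}e^{p|\ell|/2}$, and $R=0$ if $p<2$.
\end{lemma}

\begin{proof}
Around any point $x\neq0$, the function $u=1+|x|^{-2a}$ is a positive multiple of a translate of $\E f_\xi^{-a}$, with $\xi$ taking two values. By Lemma \ref{lem:smooth}, $(-\Delta)^ku^p\geq0$ away from the origin.

Put $\ell=2a\log|x|$, so that $u^p=|x|^{-b}(2\cosh\frac\ell2)^p$. We have
$$(-\Delta)^k|x|^{-b+z}=\prod_{j=0}^{k-1}\big((b+2j)^2-z^2\big)\,|x|^{-b-2k+z}.$$
Hence $(-\Delta)^ku^p$ has the sign of $\Pi(-i\partial_\ell)(2\cosh\frac\ell2)^p$.

The Mellin--Barnes formula \cite[Chapter XIV]{WW} states that, for $r>0$,
$$(1+r)^p=\frac1{2\pi i\,\Gamma(-p)}\int\Gamma(-z)\Gamma(z-p)r^z\ud z,$$
where the contour runs upward and keeps the poles $0,1,\ldots$ on its right and the poles $p,p-1,\ldots$ on its left. Move it to $\operatorname{Re}z=\frac p2$ and put $r=e^\ell$. This gives
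\begin{align*}
\Big(2\cosh\frac\ell2\Big)^p={}&\frac{\operatorname{sgn}\Gamma(-p)}{2\pi}\int_\mr\omega(y)e^{iy\ell}\ud y\\
&+2\sum_{0\leq j<p/2}\binom pj\cosh\Big(\Big(\frac p2-j\Big)\ell\Big).
\end{align*}
Apply $\Pi(-i\partial_\ell)$. It annihilates the term $j=0$ and multiplies each other term of the sum by a number in $[0,1]$. The binomial coefficients that occur are positive, with sum at most $2^{p+1}$.
\end{proof}

\section{Proof of main results}\label{section4}

We prove the three theorems in three steps.

\medskip
{\bf Step 1. Proof of Theorem \ref{thm:all}.} By Lemma \ref{lem:moment} and \eqref{scalar}, we need $T_k(\xi)\geq c\sigma^k$.

If $p$ is an integer, \eqref{integer} and Jensen's inequality give
$$T_k(\xi)\geq\big(p(p-1)a^2\sigma\big)^k=\big(b(b-a)\sigma\big)^k.$$
This proves (2). Keeping $b$ and $\xi$ fixed and letting $a=b/p\to0$ along integers $p$, we obtain $T_k(\xi)\geq(b^2\sigma)^k$ at $a=0$. This proves (1).

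If $p\geq k-1$, all binomial coefficients in \eqref{expand} are non-negative. For $k\neq3$, Lemmas \ref{lem:Dj} and \ref{lem:Dk} then give
$$T_k(\xi)\geq pD_1\geq p\,(a)_k(d)_k\sigma^k.$$
For $k=3$ the condition $p\geq2$ means $\beta\leq t$, and the required bound is proved in Case 1 below.

\medskip
{\bf Step 2. Proof of Theorem \ref{thm:six}.} Suppose first that $n>\widetilde N_m$, so that in particular $n\geq10$. Following \cite{LSZ}, let $\xi$ be uniform on the eleven vertices of a regular simplex inscribed in the unit sphere of $\mr^{10}\subset\mr^n$. Then $M_4=M_6=1$, $v=0$, $K=s_2=\frac1{10}$, $s_3=\frac1{100}$ and $\Theta=\frac9{100}$. Hence $\mathcal T=q(\frac1{10})<0$, and Lemma \ref{lem:smooth} gives a counterexample.

The case $n=2m$ is covered by Step 1. Let $2m<n\leq\widetilde N_m$. By Lemma \ref{lem:q} we have $\beta+1<3.9t$, so Lemma \ref{lem:lower} applies to the vector of Lemma \ref{lem:moment}, centered and scaled. We must show that $\mathcal T>0$. As $2\beta$ is an integer, there are three cases.

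\smallskip
{\bf Case 1:} $\beta\leq t$.

Lemma \ref{lem:lower} applies here without any further assumption on $n$. We have $J<0$, $A_7\geq0$ and $A_2+A_8>0$. The function
$$(A_4-L)/\beta=\beta(4t^2+22t+12)-6\beta^2-t(t+1)(3t+11)$$
increases for $\beta\leq t$, and equals $t(t+1)^2$ at $\beta=t$. So the fraction in \eqref{lower2} is at most $\frac14t(t+1)^3\leq\frac14c_0$. Thus $\mathcal T>\frac34c_0>0$. This also completes Step 1.

\smallskip
{\bf Case 2:} $t<\beta\leq3t-1$.

Again $J<0$. By \eqref{3L} and the inequality of arithmetic and geometric means,
$$(A_4\lambda_1-L)_+\leq A_4\big(\lambda_1-\tfrac13\big)_+\leq\tfrac23A_4\lambda_1^{3/2}.$$
As $A_4\leq6\beta^2(t+1)^2$, the fraction in \eqref{lower2} is at most
$$\frac{A_4^2}{9A_1}s_3\leq\frac{4\beta^2(t+1)^3}ts_3\leq6\beta^2(t+1)^2s_3.$$
Put $z=\beta-t$ and $h=8\beta z+12(t+1)z+6(t+1)^2$. Using $s_3\geq s_2^2$, we get
$$\mathcal T>c_0-6\beta^2z(t+3)s_2+\beta^2hs_2^2.$$
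The right side is positive if $(c_0/\beta^2)(h/z^2)>9(t+3)^2$. Both factors on the left decrease in $\beta$, so it is enough to take $\beta=3t-1=3d+2$. There
\begin{align*}
c_0h-9\beta^2z^2(t+3)^2={}&924d^6+3260d^5+2981d^4\\
&-276d^3-1692d^2-768d-64,
\end{align*}
which is positive for $d\geq1$.

\smallskip
{\bf Case 3:} $3t-\frac12\leq\beta<3.9t-1$.

We begin with three estimates on the coefficients. First,
\begin{equation}\label{Omega}
4A_1c_2\geq\Omega^2,\qquad\Omega:=6\beta^2(\beta+1)\sqrt{t(t+1)}.
\end{equation}
This is equivalent to $\beta(3\beta-8t-1)+4\geq0$. The factor $3\beta-8t-1$ is negative only for $(t,\beta)=(2,\frac{11}2)$, and there the left side is $\frac54$.

Second,
\begin{equation}\label{LJ}
L-\tfrac19J_+\geq\tfrac16A_4.
\end{equation}
For $J\leq0$ this follows from \eqref{3L}. For $J>0$ we have $3t+3<\beta+1<3.9t$, and so
\begin{align*}
(18L-2J-3A_4)/\beta^2&\geq\tfrac92(t+1)(11t-13)-31.2t(0.9t-3)-18t^2\\
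&=3.42t^2+84.6t-58.5>0.
\end{align*}

Third, the numbers
$$\kappa_1=\frac J\Omega=\frac{2(\beta-3t-2)}{3\sqrt{t(t+1)}},\qquad\kappa_2=\frac{3A_4}{2\Omega}=\frac{3(t^2+3t+1-\beta)}{2(\beta+1)\sqrt{t(t+1)}}$$
satisfy
\begin{equation}\label{kappa}
\kappa_1^2+\kappa_2^2\leq\tfrac79,\qquad\text{and}\qquad\kappa_1+\kappa_2\leq1\ \text{ if }J>0.
\end{equation}
Indeed, if $J\leq0$, then $\kappa_1^2\leq\frac{25}{54}$ and $\kappa_2^2\leq\frac94(t^2+\frac32)/(3t+\frac12)^2\leq\frac3{10}$. If $J>0$, put $z=(\beta+1)/t\in[3,3.9]$. Then $\kappa_1\leq\frac23(z-3)\leq\frac35$ and $\kappa_2\leq\frac3{2z}\leq\frac12$. Also the convex function $\frac23(z-3)+\frac3{2z}$ is less than $1$ at $z=3$ and at $z=3.9$. This proves \eqref{kappa}.

Now let
$$\delta=\big(s_2-\tfrac19\big)_+,\qquad\zeta=\sqrt{V+\delta^2}.$$
Then $\zeta^2=\sum_i\lambda_i(\lambda_i-\min\{s_2,\frac19\})^2$. For $0\leq r\leq1$ we have
$$9r^3-6r^2-r+1=(r+\tfrac13)(9r^2-9r+2)+\tfrac13\geq0,$$
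since $9r^2-9r+2\geq-\frac14$. Taking $r=\sqrt{\lambda_1}$ gives
$$\big(\lambda_1-\tfrac16\big)_+\leq\tfrac32\sqrt{\lambda_1}\big(\lambda_1-\tfrac19\big)_+\leq\tfrac32\zeta.$$
Together with \eqref{LJ}, this yields $(A_4\lambda_1-L+Js_2)_+\leq J_+\delta+\frac32A_4\zeta$. By \eqref{Omega}, the fraction in \eqref{lower1} is therefore at most
$$\mathcal E:=c_2\Big(\kappa_1^2V+\big((\kappa_1)_+\delta+\kappa_2\zeta\big)^2\Big).$$

Suppose that $s_2>\frac19$. Then \eqref{kappa} gives $\mathcal E\leq c_2\zeta^2$. By Lemma \ref{lem:q}, $q(\frac19)\geq0$ and $q'(\frac19)\geq0$, so $q(s_2)\geq c_2\delta^2$. Hence $q(s_2)+c_2V\geq\mathcal E$.

Suppose that $s_2\leq\frac19$. Then $\delta=0$, and \eqref{kappa} gives $\mathcal E\leq\frac79c_2V$. The integer part $N$ of $1/s_2$ is at least $9$, so $q$ is non-negative at $\frac1N$ and at $\frac1{N+1}$. By Lemma \ref{lem:integral},
$$q(s_2)\geq-c_2\Big(\frac1N-s_2\Big)\Big(s_2-\frac1{N+1}\Big)\geq-\frac29c_2V.$$
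Again $q(s_2)+c_2V\geq\mathcal E$.

In both situations \eqref{lower1} gives $\mathcal T>0$.

\medskip
{\bf Step 3. Proof of Theorem \ref{thm:neg}.} We assume that there is no counterexample and contradict Lemma \ref{lem:fourier}.

In cases (1) and (2) we have $1<p<2$, so $R=0$ and $\Gamma(-p)>0$. Then the Schwartz function $\omega\Pi$ is the Fourier transform of $F\geq0$, and so it is largest at $0$. By the product formula for the gamma function, this means that for all real $y$,
\begin{equation}\label{criterion}
\prod_{j=1}^{k-1}\Big(1+\frac{y^2}{(\frac p2+\frac ja)^2}\Big)\leq\prod_{j=1}^\infty\Big(1+\frac{y^2}{(j-\frac p2)^2}\Big).
\end{equation}

\smallskip
{\bf Case 1:} $k\geq3$ and $p\leq\frac{21}{20}$.

Here $\frac1a\leq p-1\leq\frac1{20}$. The coefficient of $y^2$ on the left of \eqref{criterion} is at least $0.575^{-2}+0.625^{-2}>5.5$. On the right it is at most
$$\sum_{j\geq0}(j+0.475)^{-2}\leq0.475^{-2}+1.475^{-2}+1.975^{-1}<5.4.$$
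So \eqref{criterion} fails for small $y\neq0$.

\smallskip
{\bf Case 2:} $k=m-1\geq69$.

Here $a\geq\frac32$ and $p=1+\frac1a\leq\frac53$. Take $y=20$. The right side of \eqref{criterion} is at most
$$(1+36\cdot400)\prod_{j\geq1}\Big(1+\frac{400}{j^2}\Big)=14401\,\frac{\sinh20\pi}{20\pi}<e^{67.6}.$$
The logarithm of the left side is at least $\sum_{j=1}^{68}\phi(j+\frac54)$, where $\phi(x)=\log(1+900/x^2)$. The function $\phi$ is convex, with primitive $x\phi(x)+60\arctan\frac x{30}$. By the trapezoidal rule, the sum is at least
$$\tfrac{279}4\phi\big(\tfrac{277}4\big)-\tfrac74\phi\big(\tfrac94\big)+60\big(\arctan\tfrac{277}{120}-\arctan\tfrac3{40}\big).$$
This exceeds $11.99-9.08+65.22>68$, so \eqref{criterion} fails.

\smallskip
{\bf Case 3:} $p\leq\varepsilon_0k$ and $\operatorname{dist}(p,\mathbb Z)\geq e^{-\varepsilon_0k}$.

If no $\varepsilon_0$ works, there is a sequence of triples without counterexamples along which $a\geq\frac32$, $p/k\to0$ and $\operatorname{dist}(p,\mathbb Z)\geq e^{-o(k)}$. In particular $k\to\infty$. The reflection formula gives
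$$\omega(y)=\frac{\pi|\sin\pi p|\,\Gamma(1+p)}{(\sin^2\frac{\pi p}2+\sinh^2\pi y)\,|\Gamma(1+\frac p2+iy)|^2}.$$
Let $I=[\frac k3,\frac k3+1]$. By Stirling's formula, $\Gamma(1+p)/|\Gamma(1+\frac p2+iy)|^2$ is at most $e^{Cp}$ for $|y|\leq p$. On $I$ its logarithm is at least $\pi y-p\log(ek/p)-\log k-C$. Hence
$$\omega\leq e^{o(k)}\ \text{ on }[-p,p],\qquad\omega\geq e^{-\frac{\pi k}3-o(k)}\ \text{ on }I.$$

For $y\geq p$ the ratio $(x^2+y^2)/(x^2+p^2)$ is at least $1$ and is non-increasing in $x>0$. Since $\frac p2+\frac ja\leq\frac p2+\frac{2j}3$, Fatou's lemma gives
$$\liminf\frac1k\log\frac{\Pi(k/3)}{\Pi(p)}\geq\int_0^1\log\Big(1+\frac1{4x^2}\Big)\ud x=\log\frac54+\arctan2.$$
This number exceeds $\frac\pi3+\frac14$. As $\Pi$ increases with $|y|$, we obtain for large $k$
\begin{equation}\label{peak}
\omega\Pi\leq e^{o(k)}\Pi(p)\ \text{ on }[-p,p],\qquad\omega\Pi\geq e^{k/4}\Pi(p)\ \text{ on }I.
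\end{equation}
Note also that $\Pi(p)\geq1$.

If $\Gamma(-p)<0$, then $F(0)\leq2^{p+2}-\frac1{2\pi}e^{k/4}$, which is negative for large $k$. If $\Gamma(-p)>0$, we integrate $F$ against $|\ell|e^{-p|\ell|}$ and get
$$0\leq\frac1\pi\int_\mr\omega(y)\Pi(y)\frac{p^2-y^2}{(p^2+y^2)^2}\ud y+2^{p+5}.$$
By \eqref{peak}, the part $|y|\leq p$ of the integral is at most $e^{o(k)}\Pi(p)$, and the rest is at most $-e^{k/4-o(k)}\Pi(p)$. So the right side is negative for large $k$. Either way we reach a contradiction, and Theorem \ref{thm:neg} follows. \qed

\begin{thebibliography}{99}

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae for solutions to some classes of higher order systems and related Liouville theorems, Milan J. Math. 76 (2008).

\bibitem{Ca} B. C. Carlson, {\it Special Functions of Applied Mathematics}, Academic Press, 1977.

\bibitem{FWX} M. Fazly, J. Wei and X. Xu, A pointwise inequality for the fourth-order Lane--Emden equation, Anal. PDE 8 (2015).

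\bibitem{FH} C. H. FitzGerald and R. A. Horn, On fractional Hadamard powers of positive definite matrices, J. Math. Anal. Appl. 61 (1977).

\bibitem{GM} M. J. Gursky and A. Malchiodi, A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature, J. Eur. Math. Soc. 17 (2015).

\bibitem{KFOKA} A. Khaitan, L. Fowl, T. Ortega, A. Kontorovich and S. Arora, Does a frontier large language model know what it can solve? A 100-conjecture calibration study, arXiv:2611.28827, Section C.4.

\bibitem{LWX} M. Li, J. Wei and X. Xu, On geometry of $Q_g^{(2k)}$-curvature, arXiv:2506.20165.

\bibitem{LX} M. Li and X. Xu, On positivity of the Q-curvatures of conformal metrics, J. Funct. Anal. 289 (2025), 111011; arXiv:2402.16277.

\bibitem{Liu} Liu et al., Quantitative positivity of the fourth order $Q$-curvature and applications to higher order elliptic equations, arXiv:2612.20669.

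\bibitem{LSZ} J. Liu, H.-R. Sun and Z. Zhang, Sixth-order Q-curvature of conformally Euclidean metrics: improved dimensional thresholds, quantitative lower bounds and applications, arXiv:2611.29534.

\bibitem{NY} Q. A. Ng\^o and D. Ye, Existence and non-existence results for the higher order Hardy--H\'enon equations revisited, J. Math. Pures Appl. 163 (2022).

\bibitem{VZ} J. V\'etois and S. Zeitler, Positivity and non-positivity results for the sixth-order $Q$-curvature of conformal metrics in $\mr^n$, arXiv:2607.18205.

\bibitem{WX} J. Wei and X. Xu, Classification of solutions of higher order conformally invariant equations, Math. Ann. 313 (1999).

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
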